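# Current Reversals without Chaos in Inertial Ratchets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The deterministic motion of a harmonically rocked particle in a ratchet potential is analyzed for weak friction $b$ and strong driving. Mateos attributed the current reversal in this model to a bifurcation from chaotic to periodic motion, and later simulations questioned whether a bifurcation is needed. For every fixed driving frequency $w$, we derive an explicit asymptotic formula for the current at amplitudes of order $b^{-2}$. We prove that the current has at least $(0.083-o(1))(bw)^{-2}$ reversals, at explicit amplitudes, that involve neither chaos nor any bifurcation of periodic orbits. They are caused by an exchange of weight between coexisting attractors. We also find the sharp asymptotic positions of the last reversal and of the end of all transport.

## I. Introduction

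A force of zero mean can set particles in directed motion when it acts together with a periodic potential that lacks reflection symmetry. This ratchet effect has been studied in connection with molecular motors, particle separation and superconducting devices; see the reviews [1]. The direction of motion may change when a parameter is varied, and predicting these current reversals is a basic problem of the subject.

For the rocked ratchet with inertia and without noise, multiple reversals were found by Jung, Kissner and Hänggi [2]. Mateos [3,4] compared the current with the bifurcation diagram. He traced the reversal to a bifurcation from a chaotic to a periodic regime, near which he observed intermittency and anomalous diffusion (see also [5]).

Whether such a bifurcation is necessary has been debated since. Barbi and Salerno [6] saw single trajectories reverse without it. Larrondo, Family and Arizmendi [7] explained such events by moving basin boundaries, but for a packet spread over a whole period they again found the reversal at a transition between order and chaos. The work closest to ours is that of Kenfack, Sweetnam and Pattanayak [8]. They gave evidence for ensemble reversals without a bifurcation, showed that some apparent examples hide periodic windows, and left open when and why the exceptions occur. The evidence in all these studies is numerical.

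In this paper we prove that no bifurcation is necessary, for the equation and the potential of Refs. [3,4]. At weak friction and large amplitude we calculate the current, locate an unbounded number of reversals, determine the long-time behavior of every trajectory around them, and find where the sequence of reversals ends.

Several ingredients are known. The role of the basins of counter-propagating attractors was pointed out in Ref. [9], and that of transporting islands in Ref. [10]. The probability of capture into a resonance as a ratio of phase-space fluxes comes from Neishtadt's theory [11], which was applied to frictionless ratchets in Ref. [12]. The Bessel coefficients below are those of Shapiro steps [13], and the action of a strong drive through kicks at the turning points is familiar from Ref. [14]. We prove the capture formula directly in the form needed here.

The next section introduces the model and the quantities in which the current will be expressed. Section III states and proves the results, and Sec. IV contains some concluding remarks.

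## II. The ratchet model

In the dimensionless units of Ref. [4], the equation of motion is

$$\ddot x+b\dot x+V'(x)=a\cos wt, \tag{1}$$

$$V(x)=-\frac{1}{4\pi^2\delta}\Big[\sin2\pi(x-x_0)+\frac14\sin4\pi(x-x_0)\Big]+\text{const}.$$

The shift $x_0\simeq-0.19$ places a minimum at the origin, and $\delta=(3\sqrt3/2)^{1/2}\simeq1.61$ makes $V''(0)=1$.

The current is the velocity averaged over an ensemble and over time,

$$J=\lim_{T\to\infty}\frac{\langle x(T)-x(0)\rangle}{T}.$$

We treat two ensembles. In both, the initial position is uniform over one period of $V$.

- **Ensemble I.** The particles are released from rest, at a uniformly distributed phase of the drive.
- **Ensemble II.** They are released at $t=0$ with velocity density $\sigma^{-1}q(\dot x/\sigma)$. Here $q$ is any even, Riemann integrable probability density of compact support, and $b\sigma\to\infty$ as $b\to0$.

The first is the ensemble of Refs. [3,4] averaged over the phase. This average matters: when attractors coexist, a fixed release phase can select a direction even in a symmetric potential.

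Let us remove the free oscillation. Define

$$\beta=\frac bw,\qquad \eta=\frac1{\delta w^2},\qquad A=\frac{2\pi a}{w\sqrt{w^2+b^2}},\qquad \tau=wt+\tau_0,$$

with $\tau_0=-\operatorname{arccot}\beta$, and write $\xi=2\pi(x-x_0)=y+A\sin\tau$. With primes on $\xi$, $y$ and other functions of time denoting $d/d\tau$, Eq. (1) becomes

$$y''+\beta y'=F(y,\tau)\equiv\eta\Big[\cos(y+A\sin\tau)+\frac12\cos2(y+A\sin\tau)\Big]. \tag{2}$$

We put $v=y'$. The stroboscopic map $P$ takes $(y \bmod 2\pi,v)$ from $\tau_0$ to $\tau_0+2\pi$. It multiplies areas by exactly $e^{-2\pi\beta}$.

The effective strength of the potential, and the friction relative to it, are

$$\varepsilon=h^2=\eta\sqrt{\frac2{\pi A}},\qquad \kappa=\frac\beta\varepsilon=\frac{\pi\delta\, b\sqrt a}{(1+\beta^2)^{1/4}}. \tag{3}$$

Thus $\kappa\sim1$ means $a\sim b^{-2}$. In this range a change of $a$ of order one moves $A$ through a full period, while $\kappa$ changes only by $O(b^2)$.

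Resonances occur at $v=n$, where $2n$ is an integer. They correspond to the mean velocity $\dot x=nw/2\pi$. The average of $F(\theta+n\tau,\tau)$ over $0\le\tau\le4\pi$ is $\eta[\mathrm J_{-n}(A)\cos\theta+\frac12\mathrm J_{-2n}(2A)\cos2\theta]$, where the first term is absent unless $n$ is an integer. The Bessel functions obey $\mathrm J_m(z)=\sqrt{2/\pi z}\,[\cos(z-m\pi/2-\pi/4)+O(1/z)]$. The average is therefore $\varepsilon f_n(\theta)+O(\varepsilon^3)$, with

$$f_n=c_n\cos\theta+d_n\cos2\theta,$$

$$c_n=\cos\Big(A+\frac{n\pi}2-\frac\pi4\Big),\qquad d_n=2^{-3/2}\cos\Big(2A+n\pi-\frac\pi4\Big), \tag{4}$$

and with $c_n=0$ for noninteger $n$. Including friction, the force at the resonance is $G_n=f_n-n\kappa$.

This force derives from a tilted potential. For $\lambda>0$ let $U(\theta)=\lambda\theta-c\sin\theta-\frac d2\sin2\theta$, and define

$$D(\theta)=\max_{\theta_1\le\theta}U(\theta_1)-U(\theta),\qquad \mathcal A(c,d,\lambda)=2\int_0^{2\pi}\sqrt{2D(\theta)}\,d\theta .$$

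A particle of momentum $p$ is trapped in $U$ when $p^2/2<D(\theta)$, so $\mathcal A$ is the area of the separatrix loops. It is continuous and even in $c$. It is positive exactly when $\max_\theta(c\cos\theta+d\cos2\theta)>\lambda$.

The loop area of resonance $n$ is $\mathcal A_n=\mathcal A(c_n,d_n,n\kappa)$ for $n>0$. By reflection, it is $\mathcal A_n=\mathcal A(-c_n,-d_n,|n|\kappa)$ for $n<0$. For noninteger $n$ we have $d_{-n}=-d_n$, so that $\mathcal A_{-n}=\mathcal A_n$. For integer $n$ we have $c_{-n}=\pm c_n$ and $d_{-n}=d_n$. Hence

$$\mathcal J(\kappa,A)\equiv\sum_{n>0}(\mathcal A_n-\mathcal A_{-n})=\sum_{n=1}^\infty\big[\mathcal A(c_n,d_n,n\kappa)-\mathcal A(c_n,-d_n,n\kappa)\big], \tag{5}$$

where the last sum runs over integers and has finitely many nonzero terms.

## III. Analytical results

The frequency $w>0$ is arbitrary and fixed, and all statements hold for both ensembles. We begin with the current itself.

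**Theorem 1.** *Let $0<\kappa_0<\kappa_1$. For small $b$ and all $\kappa\ge\kappa_0$, every trajectory has a mean velocity $nw/2\pi$ with $2n$ an integer. As $b\to0$, uniformly for $\kappa_0\le\kappa\le\kappa_1$,*

$$J=\frac1{8\pi^2}\sqrt{\frac{bw}\kappa}\,\big[\mathcal J(\kappa,A)+o(1)\big]. \tag{6}$$

All the $d_n$ in Eq. (5) vanish together at $A_k=\frac\pi2(k+\frac34)$, that is, at the amplitudes

$$a_k=\frac w4\sqrt{w^2+b^2}\,\Big(k+\frac34\Big). \tag{7}$$

Put $\kappa^*=\cos(\pi/8)$ for odd $k$ and $\kappa^*=\frac12\cos(\pi/8)$ for even $k$.

**Theorem 2.** *For each parity of $k$ there is a countable, relatively closed set $E\subset(0,\kappa^*)$ with the following property. Take a compact set $K\subset(0,\kappa^*)\setminus E$, then any sufficiently small $\Delta>0$, and then $b$ small enough. Whenever $\kappa(a_k)\in K$, the following hold on $[a_k-\Delta,a_k+\Delta]$.*

*(i) Every orbit of $P$ converges to one of finitely many hyperbolic periodic orbits. These depend smoothly on $a$, and none appears, disappears or changes stability. The topological entropy is zero.*

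*(ii) The current is continuous and has opposite signs at the two ends of the interval.*

*The number of such reversals is at least*

$$\Big[\frac{5\cos^2(\pi/8)}{2\pi^2\delta^2}-o(1)\Big]\frac1{(bw)^2}\simeq\frac{0.083}{(bw)^2}. \tag{8}$$

*For odd $k$, the interval $2^{-1/2}<\kappa<\cos(\pi/8)$ contains no point of $E$. There, exactly three attractors coexist, with velocities $0$ and $\pm w/2\pi$, and the current passes from positive to negative.*

To describe the end of the sequence, let

$$g(\psi)=\cos\psi+\tfrac14(\cos2\psi-\sin2\psi),\qquad M_+=\max g\simeq1.31,\qquad M_-=-\min g\simeq0.97 .$$

**Theorem 3.** *Fix $\iota>0$ and let $b$ be small. If $\kappa\ge M_-+\iota$, no trajectory has negative mean velocity. If $\kappa\ge M_++\iota$, every trajectory is bounded as $t\to\infty$. Both thresholds are sharp:*

$$\lim_{b\to0}b^2\sup\{a:J<0\}=\frac{M_-^2}{\pi^2\delta^2}\simeq0.037,\qquad \lim_{b\to0}b^2\sup\{a:J\ne0\}=\frac{M_+^2}{\pi^2\delta^2}\simeq0.067 .$$

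To prove these results we first show that every particle ends in a resonance, and then measure the basin of each resonance. Throughout, $b$ is small and $\kappa\ge\kappa_0$. The letter $C$ denotes positive constants independent of $a$ and $b$. By Eq. (3), $\varepsilon\le\beta/\kappa_0$ and $A\ge\beta^{-2}/C$.

### A. The impulse of the potential

The force $F$ is not small, but its impulse is. Consider a solution with $|v|\le A/2$ on a time interval of length at most $4\pi$. Then $\xi'=A\cos\tau+v$, $\xi''=-A\sin\tau+v'$, and $|v'|\le A/4$.

Van der Corput's lemma [15] states that $|\int e^{i\Theta}d\tau|\le C\lambda^{-1/2}$ on an interval where $|\Theta''|\ge\lambda$. It applies where $|\sin\tau|\ge\frac12$, since there $|\xi''|\ge A/4$. Elsewhere $|\xi'|\ge A/3$ and $|\xi''|\le2A$, and an integration by parts gives $O(1/A)$. Therefore

$$\Big|\int F(y(\tau),\tau)\,d\tau\Big|\le C\varepsilon . \tag{9}$$

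The same argument with $v\equiv0$, followed by an integration by parts, gives for any smooth $u$ and $j=1,2$

$$\Big|\int e^{ijA\sin\tau}u(\tau)\,d\tau\Big|\le C\varepsilon\,(\sup|u|+\sup|u'|). \tag{10}$$

We next claim that, for every solution and every $T\ge0$,

$$|v(\tau+T)-e^{-\beta T}v(\tau)|\le C\beta e^{-\beta T}|v(\tau)|+C/\kappa . \tag{11}$$

The left side is $|\int_0^Te^{-\beta(T-T_1)}F\,dT_1|$, which never exceeds $C/\beta\le C\beta A$. Let $T_0\ge0$ be the first time at which $e^{-\beta T_0}|v(\tau)|\le A/4$. After $T_0$ we have $|v|\le A/2$, so by Eq. (9) that part of the integral is at most $C\varepsilon/\beta=C/\kappa$. If $T_0>0$, the part before $T_0$ is at most $C\beta A\min(1,e^{-\beta(T-T_0)})$, which is bounded by the first term on the right of Eq. (11).

### B. Motion near a resonance

Fix $n$ and put $\theta=y-n\tau$. For $n\neq0$ we assume $\kappa\le\kappa_1$. For $n=0$, all estimates in this subsection are uniform in $\kappa\ge\kappa_0$. Equation (2) reads

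$$\theta''+\beta\theta'=\varepsilon\bar G(\theta)+\tilde F(\theta,\tau),$$

where $\bar G=G_n+O(\varepsilon^2)$ and $\tilde F$ is $4\pi$-periodic in $\tau$ with zero mean.

By Eq. (10), the zero-mean primitive $N$ of $\tilde F$ in $\tau$ is $O(\varepsilon)$. Let $S$ be the periodic solution of $S_\tau+\beta S=N$, which also has zero mean. Then $S$, $S_\tau$ and their $\theta$ derivatives are $O(\varepsilon)$, and $S_{\tau\tau}+\beta S_\tau=\tilde F$. Introduce

$$\phi=\theta-S,\qquad u=\theta'-S_\tau,\qquad r=(1+S_\theta)u .$$

Differentiation gives $u'=-\beta u+\varepsilon\bar G-S_{\theta\tau}(u+S_\tau)$, and hence

$$\phi'=(1-S_\theta)u-S_\theta S_\tau,$$

$$r'=-\beta r+(1+S_\theta)\varepsilon\bar G-S_{\theta\tau}S_\tau+(S_{\theta\theta}u-S_\theta S_{\theta\tau})(u+S_\tau).$$

Let $p=r/h$, $s=h\tau$ and $\mu=\beta/h=\kappa h$, and write $G=G_n(\phi)$. For $|r|\le1$ we obtain

$$\frac{d\phi}{ds}=p+E_1,\qquad \frac{dp}{ds}=G-\mu p+E_2, \tag{12}$$

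$$|E_1|\le C(h^2|p|+h^3),\qquad |E_2|\le Ch^2(1+p^2).$$

For bounded $p$, the derivatives of $E_1$ and $E_2$ in $(\phi,p)$ are $O(h^2)$ as well. Also $v=n+hp+O(h^2)$ and $dy\,dv=h[1+O(h^2)]\,d\phi\,dp$.

Let $U$ be a primitive of $-G$, and define

$$H=\tfrac12p^2+U(\phi)-\gamma\nu pG,\qquad \nu=\frac\mu{1+\mu^2},$$

where $\gamma>0$ is a small constant. Then

$$\frac{dH}{ds}=-\mu p^2-\gamma\nu G^2+\gamma\nu\mu pG-\gamma\nu G_\phi p^2+(p-\gamma\nu G)E_2-(G+\gamma\nu G_\phi p)E_1 .$$

Since $\nu\le\mu$ and $\nu\mu^2\le\mu$, for small $\gamma$ the first four terms sum to at most $-\frac12(\mu p^2+\gamma\nu G^2)$. The last two are bounded by

$$C\big[h^2|p|+(h^3+\nu h^2)|G|+h^2|p|^3+h^2\mu p^2\big].$$

We work in the region $h|p|\le\rho_0$ for $n=0$, with a small constant $\rho_0<\frac14$, and in a bounded range of $p$ for $n\ne0$. As $\mu\ge\kappa_0h$, the last two terms in the bracket are then small multiples of $\mu p^2$. To the others we apply Young's inequality, using $h^6/\nu\le h^4/\mu$ and $\nu h^4\le h^4/\mu$. This gives

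$$\frac{dH}{ds}\le-C^{-1}(\mu p^2+\nu G^2)+Ch^4/\mu .$$

Consequently, outside a set $\mathcal Z=\{|p|\le Ch,\ |G|\le Ch\}$,

$$\frac{dH}{ds}\le-C^{-1}(\mu p^2+\nu G^2). \tag{13}$$

The functions $G_n$ form a compact family of nonzero trigonometric polynomials of degree at most two. (For $n=0$, note that $|d_0|=\frac14$ when $c_0=0$.) The set $\{|G|\le Ch\}$ thus has at most four components per period, each of length $o(1)$. On each of them $U$ varies by $o(h)$, and on $\mathcal Z$ we have $H=U+O(h^2)$.

The values of $H$ on $\mathcal Z$ therefore lie in a closed union $Z$ of intervals, of total length $o(h)$ in any unit interval. Since $H$ can increase only while it lies in $Z$, the quantity $\int_0^H\mathbf 1_{\mathbb R\setminus Z}$ never increases. Two facts follow for a trajectory that stays in our region.

**(a)** $H$ never exceeds an earlier value by more than $o(h)$.

**(b)** If $H$ is bounded, there are only finitely many disjoint time intervals during which it drops by $h/C$ or more.

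### C. Passage between resonances

Let $\kappa\le\kappa_1$, and let $v$ range over a fixed bounded interval. By Eq. (9), during one period $v$ changes by $O(\varepsilon)$, and $y$ departs from uniform motion by $O(\varepsilon)$. By Eq. (10), this departure changes the impulse by only $O(\varepsilon^2)$. Thus $P(y,v)=(y_1,v_1)$ satisfies

$$y_1=y+2\pi v+O(\varepsilon),\qquad v_1=v-2\pi\beta v+\varepsilon\,\mathrm{Re}\sum_{j=1}^2K_j(v)e^{ijy}+O(\varepsilon^2).$$

The term containing $K_j$ is the impulse along the uniform motion. By Eq. (10), the $K_j$ and their derivatives are bounded.

Let $\rho$ be the distance from $v$ to the nearest resonance, and put

$$W=\mathrm{Re}\sum_{j=1}^2\frac{K_j(v)e^{ijy}}{e^{2\pi ijv}-1}.$$

Then $W(y+2\pi v,v)-W(y,v)=\mathrm{Re}\sum_jK_je^{ijy}$. Moreover $|W|,|W_y|\le C/\rho$ and $|W_v|\le C/\rho^2$. For any $\Gamma(v)$ with $|\Gamma_v|\le C$ and $|\Gamma_{vv}|\le C/\rho$, Taylor's formula gives

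$$\Phi\circ P-\Phi=-2\pi\beta v\,\Gamma_v+O(\varepsilon^2/\rho^2),\qquad \Phi=\Gamma-\varepsilon\Gamma_vW, \tag{14}$$

wherever $\rho\ge h$.

Take a large constant $L$. We call *gaps* the regions where $\rho\ge Lh$ and $|v|\ge\rho_0/4$. We call *zones* the regions $|v-n|\le2Lh$ for $n\neq0$, and $|v|\le\rho_0/2$ for $n=0$.

Apply Eq. (14) with $\Gamma=v$. In a gap, $|\Phi-v|\le h$, and $|\Phi|$ decreases by at least $\pi\beta|v|$ per period. So no orbit remains in a gap forever. Since the steps in $v$ are $O(\varepsilon)$, we also obtain:

**(c)** A band of width $3h$ inside a gap cannot be crossed in the direction of increasing $|v|$.

By Eq. (11), all orbits enter a bounded range of $v$. Since zones and gaps overlap in bands wider than $3h$, every orbit eventually stays in one zone. We may take $\kappa_1$ so large that, for $\kappa>\kappa_1$, Eq. (11) alone puts every orbit in the zone $n=0$.

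### D. The long-time motion

We show that $\phi$ is bounded on a trajectory that stays in a zone. This proves the first assertion of Theorem 1.

For $n=0$, $U$ is periodic and $H$ is bounded. There is an arc of fixed length on which $|G|\ge1/C$. By Eq. (13), each crossing of this arc lowers $H$ by at least

$$C^{-1}\int(\mu p^2+\nu)\,ds\ \ge\ C^{-1}\sqrt{\mu\nu}\int(|p|+h^3)\,ds\ \ge\ C^{-1}\sqrt{\mu\nu}\ \ge\ h/C .$$

Here we used $\sqrt{\nu/\mu}\ge h$ and Eq. (12). By (b) there are finitely many crossings, so $\phi$ is bounded.

For $n>0$, let $\phi_b$ maximize the periodic function $U-n\kappa\phi$. Then $G(\phi_b)=-n\kappa$, and $U(\phi_b)-U(\phi)\ge n\kappa(\phi_b-\phi)$ for $\phi\le\phi_b$. In the limiting system $d^2\phi/ds^2=G$, a solution through $\phi_b$ therefore reaches $|p|\ge4L$ within a time $4L/n\kappa$. This happens forward in time if $p\le0$ and backward if $p\ge0$.

Equation (12) differs from the limiting system by $O(h)$. A trajectory that stays in the zone thus eventually stops visiting $\phi_b \bmod 2\pi$, and $\phi$ is bounded. The case $n<0$ is the mirror image.

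If $|G_n|\ge1/C$ everywhere, Eq. (13) would drive $H$ to $-\infty$ on a bounded set. Hence:

**(d)** If $G_n$ is bounded away from zero, no trajectory has mean velocity $nw/2\pi$.

Suppose now that $\kappa\le\kappa_1$ and that the zeros of all the $G_n$ are uniformly simple, that is, $|G|+|G_\phi|\ge1/C$. Take small fixed disks around the points $(\phi_*,0)$ with $G(\phi_*)=0$.

Outside the disks of half the radius, $dH/ds\le-h/C$, so a trajectory cannot stay there forever. Each passage from outside a disk into the smaller disk costs at least $h/C$. By (b), the trajectory eventually stays in one disk.

In that disk, the map of Eq. (12) over its period $4\pi h$ is $z\mapsto z+4\pi h[(p,G)+O(h)]$ in the $C^1$ sense, where $z=(\phi,p)$. It has a unique fixed point, within $O(h)$ of the center. Along this periodic solution $\phi$ and $p$ oscillate by $O(h^2)$. Averaging Eq. (12) over the period then places it within $O(h^2)$ of the center.

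The deviation $\zeta=(\zeta_1,\zeta_2)$ from the periodic solution therefore obeys

$$\frac{d\zeta_1}{ds}=\zeta_2+O(h^2|\zeta|),\qquad \frac{d\zeta_2}{ds}=G(\phi_*+\zeta_1)-\mu\zeta_2+O(h^2|\zeta|).$$

The calculation of Sec. III B now gives

$$\frac d{ds}H(\phi_*+\zeta_1,\zeta_2)\le-\frac hC|\zeta|^2 .$$

Hence $\int|\zeta|^2ds<\infty$ and $\zeta\to0$. The quadratic part of $H$ satisfies the same inequality along the linearized flow, so no Floquet multiplier has modulus one. The periodic orbit is a sink if $G_\phi(\phi_*)<0$ and a saddle if $G_\phi(\phi_*)>0$. We have proved:

**(e)** If the zeros of all the $G_n$ are uniformly simple, there is one hyperbolic periodic solution for each zero, and every trajectory converges to one of them.

### E. The size of the basins

Let $B_n$ be the set of points $(y,v)$ with mean velocity $nw/2\pi$, where $n\ne0$. Let $Q_n(R)$ be the area of $B_n\cap\{|v|\le R\}$. We claim that, uniformly for $\kappa_0\le\kappa\le\kappa_1$,

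$$Q_n(R)=hR\Big[\frac{\mathcal A_n}{|n|}+o(1)\Big]\qquad(b\to0,\ R\to\infty). \tag{15}$$

No simplicity of the zeros is assumed here. By compactness, it suffices to consider sequences along which $\kappa$ and $A\bmod2\pi$ converge. We take $n>0$, the other case being its mirror image. By (c), $B_n$ lies in $v\ge n-2Lh$.

*The flux identity.* Let $\chi(v)$ be smooth with compact support, and put $\Gamma^0=-v^{-1}\int_v^\infty\chi$, so that $\chi=\Gamma^0+v\Gamma^0_v$. Let $\omega(v)$ be a smooth cutoff, equal to $0$ for $\rho\le Lh$ and to $1$ for $\rho\ge2Lh$, with $|\omega_v|\le C/Lh$. Use Eq. (14) with

$$\Gamma=-\int_v^\infty\omega\,\Gamma^0_v\,dv=\Gamma^0+O(Lh).$$

Since $B_n$ is invariant and $P$ contracts area uniformly,

$$\int_{B_n}\Phi\circ P=e^{2\pi\beta}\int_{B_n}\Phi .$$

The error in Eq. (14) vanishes for $\rho<Lh/2$, so its integral is $O(\varepsilon^2/Lh)$. Also $\int_{B_n}|\Phi-\Gamma|=O(\varepsilon\log(1/h))$. Dividing by $2\pi\beta$, we find $\int_{B_n}(\Gamma+v\Gamma_v)=O(h/L)$ for small $h$. Equivalently,

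$$\int_{B_n}\chi=\int_{B_n}(1-\omega)\,v\,\Gamma^0_v+O(h/L)+O(Lh)\,Q_n(R_\chi), \tag{16}$$

where $R_\chi$ bounds the support of $\chi$ and the constants do not depend on $L$. The first integral on the right extends only over the zones, whose area is $O(Lh)$. It follows that $Q_n(R)=O(h)$ for each fixed $R$.

*The zones.* Consider the zone of a resonance $m\ge n$ in the coordinates $(\phi,p)$. We take $L$ so large that its loops lie in $|p|<L/2$. Apart from a null set, its points are of two kinds.

If $p^2/2<D(\phi)$, there is a point to the left where $U$ exceeds the initial energy. By (a), for small $h$ the trajectory never passes that point, and $\phi$ and $p$ stay bounded. The initial point belongs to $B_m$.

If $p^2/2>D(\phi)$ and the energy is not a critical value of $U$, the limiting solution escapes with $p\to-\infty$. For small $h$ the true trajectory reaches $p<-4L$ in a bounded slow time. By (c) it never returns to the zone, so it does not belong to $B_m$.

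For $m=n$, dominated convergence shows that the part of $B_n$ in the zone coincides with the loops, up to an area $o(h)$.

For $m>n$, we show that $B_n$ occupies only an area $o(h)$ of the zone. Let $X$ be the set of points of $B_n$ in the zone that leave it for good within a slow time $T$. By the preceding paragraphs, the rest of $B_n$ in the zone has area at most $h[o_T(1)+o(1)]$, where $o_T(1)\to0$ as $T\to\infty$.

With $\ell=\lceil T/2\pi h\rceil+1$, the sets $X,P^\ell X,\dots,P^{j\ell}X$ are disjoint and lie in $B_n\cap\{v\le m+1\}$. For fixed $j$ each has area $[1-o(1)]|X|$, because $\beta\ell=O(h)$. Thus $(j+1)|X|\le Ch$ for small $h$. Since $j$ is arbitrary, $|X|=o(h)$.

We now let $h\to0$ and then $L\to\infty$ in Eq. (16). This yields

$$\frac1h\int_{B_n}\chi\ \longrightarrow\ \mathcal A_n\,n\,\Gamma^0_v(n)=\mathcal A_n\Big[\chi(n)+\frac1n\int_n^\infty\chi\Big].$$

Approximating an indicator function from above and below, we obtain $Q_n(R_0)=h[\mathcal A_nR_0/n+o(1)]$ for each fixed $R_0>n$.

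*Large velocities.* By Eq. (11), for every $\ell\ge0$ the set $P^{-\ell}\{|v|\le R_0\}$ lies between the two strips

$$|v|\le(R_0\mp C)(1\mp C\beta)\,e^{2\pi\beta\ell}.$$

Its intersection with $B_n$ has area exactly $e^{2\pi\beta\ell}Q_n(R_0)$. Hence, for large $R_0$ and all $R\ge2R_0$,

$$\frac{Q_n(R)}R=\frac{Q_n(R_0)}{R_0}\big[1+O(1/R_0)+O(\beta)\big].$$

Since $R_0$ is arbitrary, Eq. (15) follows. We also obtain $Q_n(R)\le ChR$ for all $R\ge1$.

### F. The current

We show that in both ensembles the probability of ending in resonance $n\neq0$ is

$$\frac{h\,\mathcal A_n}{4\pi|n|}+o(h). \tag{17}$$

In ensemble II, $y$ is uniform and $v=2\pi\dot x/w-A\cos\tau_0$. The shift $A\cos\tau_0=O(1/b)$ is negligible compared with $\sigma$. By Eq. (15), $B_n$ fills a fraction $h\mathcal A_n/2\pi|n|+o(h)$ of any strip on the side $nv>0$ whose width and distance from $v=0$ are of order $\sigma$. That side has probability $\frac12+o(1)$. Bounding $q$ above and below by step functions gives Eq. (17).

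In ensemble I, a particle starts from rest at a position $\xi$ and a phase $\tau_1\in[-\pi,\pi]$. Let $\Psi(\xi,\tau_1)$ be its state $(y,v)$ at $\tau_0$, obtained by flowing forward or backward. Then

$$v=-A\cos\tau_1+O(\beta A),\qquad |\det D\Psi|=e^{\beta(\tau_1-\tau_0)}|\xi''|=A\big[\,|\sin\tau_1|+O(\beta)\big].$$

On an interval of phases where $|\sin\tau_1|\gg\beta$, the acceleration at rest has a fixed sign. A trajectory is then at rest at most once in that interval, so $\Psi$ is injective there. By the intermediate value theorem applied to $\xi'$, its image is the corresponding strip in $v$, up to margins of width $O(\beta A)$.

Divide the phases with $|\sin\tau_1|\ge\varpi_0$ into short intervals, and apply Eq. (15) to each. The phases with $-n\cos\tau_1>0$ have total length $\pi$, and the normalization is $(2\pi)^{-2}$. We obtain Eq. (17), up to an error $O(h\varpi_0)$.

It remains to bound the contribution of $|\sin\tau_1|<\varpi_0$. For $R\ge A/2$ we have $\beta R\gg1$, so $P$ maps $\{|v|\le(1+\beta)R\}$ into $\{|v|\le R\}$. Therefore

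$$Q_n((1+\beta)R)-Q_n(R)\le(e^{2\pi\beta}-1)Q_n(R)\le C\beta hR .$$

The phases with $\varpi\le|\sin\tau_1|\le2\varpi$, where $\varpi\ge h^{3/2}$, are mapped into strips of width $C(\varpi^2+\beta)A$ near $|v|=A$. There $B_n$ has area at most $Ch(\varpi^2+\beta)A$. After division by the Jacobian, these phases contribute at most $Ch(\varpi+\beta/\varpi)$.

The sum over dyadic $\varpi\le\varpi_0$ is at most $Ch(\varpi_0+h^{1/2})$, and the remaining phases have measure $O(h^{3/2})$. Letting $\varpi_0\to0$ proves Eq. (17).

By dominated convergence, $J$ is the ensemble average of the mean velocities. We multiply Eq. (17) by $nw/2\pi$, sum over the finitely many $n$, and use $wh=\sqrt{bw/\kappa}$. The result is Eq. (6), which completes the proof of Theorem 1.

### G. The reversals

At $A=A_k$ and for integer $n$, we have

$$d_n=0,\qquad \partial_Ad_n=-2^{-1/2}(-1)^{k+n}.$$

Also $|c_n|=\cos(\pi/8)$ if $k+n$ is even, and $|c_n|=\sin(\pi/8)$ if it is odd. For noninteger $n$, $|d_n|=2^{-3/2}$.

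The zeros of all the $G_n$ are thus simple, unless $\kappa$ is one of the thresholds $|c_n|/n$ (integer $n>0$) or $2^{-3/2}/n$ (noninteger $n>0$). The thresholds accumulate only at zero. Those with integer $n$ are distinct, because $\cot(\pi/8)=1+\sqrt2$ is irrational, and the largest of them is $\kappa^*$.

For $0<\lambda<c$ and small $d$, there is a single loop, extending from a saddle $\theta_s$ to a turning point $\theta_r$. On it, $D$ is $(\theta-\theta_s)^2(\theta_r-\theta)$ times a positive analytic function. Rescaling the interval of integration shows that $\mathcal A$ is analytic in $(c,d,\lambda)$.

At $d=0$, put $\alpha=\arccos(\lambda/c)$. Then $\theta_s=-\alpha$, $D=c[\sin\theta+\sin\alpha-(\theta+\alpha)\cos\alpha]$, and

$$\mathcal D(c,\lambda)\equiv\partial_d\mathcal A\big|_{d=0}=\int_{-\alpha}^{\theta_r}\frac{\sin2\theta+\sin2\alpha}{\sqrt{2D}}\,d\theta .$$

Away from the thresholds, Eq. (5) gives $\mathcal J(\kappa,A_k)=0$ and

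$$\partial_A\mathcal J(\kappa,A_k)=-\sqrt2\sum_{n:\ n\kappa<|c_n|}(-1)^{k+n}\,\mathcal D(|c_n|,n\kappa). \tag{18}$$

As $\alpha\to0$ we have $D\simeq\frac c6(\theta+\alpha)^2(2\alpha-\theta)$. Hence $\mathcal D\sim12\sqrt{\alpha/c}$, which vanishes like $(c-\lambda)^{1/4}$.

The sum (18) is analytic between consecutive integer thresholds. At the right end of each such interval exactly one term has this singularity, and the others are analytic. The sum is therefore not identically zero, and its zeros in the interval are isolated. We let $E$ consist of these zeros and the thresholds below $\kappa^*$.

For $\kappa$ near a compact set $K$ disjoint from $E$, and $A$ near $A_k$, the zeros of the $G_n$ remain uniformly simple. Statement (e) and the implicit function theorem give the description of the orbits in part (i) of Theorem 2. Every invariant measure is then carried by finitely many periodic orbits, so the entropy vanishes by the variational principle.

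The stable manifolds of the saddles have zero area. They have zero probability in both ensembles, since $\Psi$ is a local diffeomorphism outside a null set. Almost every particle thus converges to a sink, and its mean velocity is unchanged by a small enough change of $a$. Dominated convergence shows that $J$ is continuous.

By Eq. (18), $\mathcal J$ has opposite signs at $a_k\pm\Delta$, with magnitudes bounded below uniformly on $K$. Theorem 1 transfers these signs to $J$, which proves part (ii).

The $a_k$ of a given parity have spacing $\frac12w^2[1+o(1)]$, and $\kappa^2=\pi^2\delta^2b^2a\,[1+o(1)]$. We may take for $K$ a finite union of intervals of almost full measure in $(0,\kappa^*)$. Each parity then supplies $[2\kappa^{*2}/\pi^2\delta^2-o(1)](bw)^{-2}$ reversals, and the sum is Eq. (8).

Finally, let $k$ be odd and $2^{-1/2}<\kappa<\cos(\pi/8)$. Only $G_0$ and $G_{\pm1}$ have zeros, and each gives one sink and one saddle. In the single term of Eq. (18), $\alpha<\pi/4$.

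At $\theta=\frac\pi2+\alpha$, the expression for $D$ equals $c\cos\alpha\,(1+\tan\alpha-\frac\pi2-2\alpha)<0$. Hence $\theta_r<\frac\pi2+\alpha$, and the numerator $2\sin(\theta+\alpha)\cos(\theta-\alpha)$ in $\mathcal D$ is positive. So $\partial_A\mathcal J<0$, and the proof of Theorem 2 is complete.

### H. The end of transport

For integer $n$, put $\psi=A+n\pi/2-\pi/4$. Equation (4) can be written as

$$f_n(\theta)=\tfrac12\big[g(\psi+\theta)+g(\psi-\theta)\big],$$

with one term for each turning point of the oscillation. Hence $-M_-\le f_n\le M_+$. For noninteger $n$, $G_n$ has zeros only if $\kappa\le2^{-1/2}$.

We need some elementary bounds. We have $M_-\ge-g(5\pi/4)>0.95$ and $\frac54=g(0)\le M_+<1.36$. Also $M_-\le1$, because $\cos\psi+\frac14\cos2\psi\ge-\frac34$.

For $\kappa\ge M_-+\iota$, all the $G_n$ with $n<0$ are therefore bounded away from zero. For $\kappa\ge M_++\iota$, the same holds for all $n\ne0$. Statement (d), together with the confinement to the zone $n=0$ for $\kappa>\kappa_1$, proves the first two assertions of Theorem 3.

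For sharpness, recall that any value of $A\bmod2\pi$ can be reached by changing $\kappa$ by $O(b^2)$. First choose $A$ so that $\psi=A+\pi/4$ maximizes $g$, and take $\kappa$ slightly below $M_+$. Then $\mathcal A_1>0$ and all $\mathcal A_n$ with $n<0$ vanish. By Theorem 1, $J>0$.

Next let $\psi=A+\pi/4$ minimize $g$. Then $c_1+d_1=-M_-$, so $c_1<0$. The condition $dg/d\psi=0$ implies $c_1^2=\frac12+4d_1^2$. If $d_1\ge0$, we would have $|c_1|>0.95$ and $d_1<0.05$, contradicting this relation. So $d_1<0$, and

$$\max_\theta(c_1\cos\theta+d_1\cos2\theta)<|c_1|+|d_1|=M_-=\max_\theta(c_1\cos\theta-d_1\cos2\theta).$$

For $\kappa$ slightly below $M_-$, it follows that $\mathcal A_{-1}>0$ and all other $\mathcal A_n$ vanish. By Theorem 1, $J<0$. Equation (3) converts the two thresholds into the stated amplitudes, and Theorem 3 is proved.

## IV. Concluding remarks

We have calculated the current of the inertial rocked ratchet at weak friction and large amplitude, and proved that it reverses many times without chaos and without any bifurcation of its periodic orbits. Each running attractor collects a fraction of the particles proportional to the area of its separatrix loop. The areas for the two directions become equal when the drive averages out the second harmonic of the potential, and the current changes sign there.

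This gives a definite mechanism for reversals without a bifurcation, whose explanation was left open in Ref. [8]. Since $\mathcal J$ is continuous, Eq. (6) also shows that bifurcations in this regime produce no jump in the current at leading order. At the reversals of Theorem 2, attractors with different velocities carry positive probability. The variance of the position therefore grows as $t^2$, in contrast with the exponent $3/2$ reported in Refs. [3,4].

The results are asymptotic, and we have not estimated how small $b$ must be. They do not contradict the chaotic reversal observed at $b=0.1$ and $a\simeq0.081$; they show that its mechanism is not the general one. We have not excluded additional sign changes within $o(1)$ of an $a_k$, nor heteroclinic tangencies between saddles, which do not appear in a bifurcation diagram. How the regular reversals found here give way to chaotic ones as the friction increases remains to be studied.

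## References

[1] P. Reimann, Phys. Rep. **361**, 57 (2002); P. Hänggi and F. Marchesoni, Rev. Mod. Phys. **81**, 387 (2009).

[2] P. Jung, J. G. Kissner, and P. Hänggi, Phys. Rev. Lett. **76**, 3436 (1996).

[3] J. L. Mateos, Phys. Rev. Lett. **84**, 258 (2000).

[4] J. L. Mateos, *Current reversals in chaotic ratchets*, arXiv:cond-mat/0102363.

[5] W.-S. Son, I. Kim, Y.-J. Park, and C.-M. Kim, Phys. Rev. E **68**, 067201 (2003).

[6] M. Barbi and M. Salerno, Phys. Rev. E **62**, 1988 (2000).

[7] H. A. Larrondo, F. Family, and C. M. Arizmendi, arXiv:cond-mat/0109191.

[8] A. Kenfack, S. Sweetnam, and A. K. Pattanayak, Phys. Rev. E **75**, 056215 (2007).

[9] S. Flach, O. Yevtushenko, and Y. Zolotaryuk, Phys. Rev. Lett. **84**, 2358 (2000).

[10] L. Wang, G. Benenti, G. Casati, and B. Li, arXiv:0706.3276.

[11] A. I. Neishtadt, Dokl. Akad. Nauk SSSR **221**, 301 (1975); Russ. Math. Surv. **69**, 771 (2014).

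[12] X. Leoncini, A. Neishtadt, and A. Vasiliev, Phys. Rev. E **79**, 026213 (2009).

[13] S. Shapiro, Phys. Rev. Lett. **11**, 80 (1963).

[14] R. Graham, M. Schlautmann, and P. Zoller, Phys. Rev. A **45**, R19 (1992).

[15] E. M. Stein, *Harmonic Analysis* (Princeton University Press, Princeton, 1993), Chap. VIII.
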